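\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmA}{Theorem \ref*{thm:main}}
\newtheorem*{thmB}{Theorem \ref*{thm:mode}}
\newtheorem*{corC}{Corollary \ref*{cor:leaf}}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\avd}{avd}
\DeclareMathOperator{\rem}{rem}

\title{Domination with Random Sets:\\ Unimodality for Large Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The domination polynomial of a graph counts its dominating sets by size. We study its coefficients through a random set of vertices conditioned to be dominating. We prove that the domination polynomial of every sufficiently large tree is unimodal, which settles the tree case of a conjecture of Alikhani and Peng for all but finitely many trees. We also show that the mode for any forest is within an absolute constant of the average size of a dominating set. As a consequence, deleting one leaf from a tree can move the mode arbitrarily far, which answers a question of Burcroff and O'Brien.
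\end{abstract}

\noindent{\bf Keywords:} Domination polynomial, Unimodality, Random sets, Trees, Local limit theorem.

\section{Introduction}
Let $G$ be a graph on $n$ vertices. A set $S\sub V(G)$ is \emph{dominating} if it meets the closed neighborhood $N[v]$ of every vertex $v$. We write $d_k=d_k(G)$ for the number of dominating sets of size $k$, and $\gamma=\gamma(G)$ for the least $k$ with $d_k>0$. The \emph{domination polynomial} of $G$ is $D(G;\lambda)=\sum_k d_k\lambda^k$. It is \emph{unimodal} if $d_0\le\cdots\le d_m\ge\cdots\ge d_n$ for some $m$. A \emph{mode} is an index at which $d_k$ is largest.

Alikhani and Peng~\cite{AP} conjectured that domination polynomials are unimodal. Unimodality has been proved for graphs of minimum degree at least $2\log_2n$~\cite{BB}, large graphs with a universal vertex~\cite{Z}, powers of paths and cycles~\cite{GZ}, and threshold graphs~\cite{O}. Beaton and Brown~\cite{BB} singled out trees as an open case, and this case is raised again in~\cite{Z,O}. Results for trees have been confined to special families, such as paths~\cite{BB}, spiders with at most $400$ legs~\cite{BO}, and trees whose minimal dominating sets differ in size by at most two~\cite{BS}. One difficulty is that the log-concavity inequality $d_k^2\ge d_{k-1}d_{k+1}$ can fail for a tree~\cite{BS}, even at arbitrarily many indices~\cite{DHP}.

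Our starting point is an idea that Curtis, Gan, Haddock, Lawrence and Spiro~\cite{CGHLS} used for zero forcing. In place of the zero forcing sets of a fixed size, they study the random set $B_p(G)$ that contains each vertex independently with probability $p$. For trees they condition on this set along pendant paths, exploit the independence that remains, and treat different ranges of $p$ separately. For domination, the corresponding link between counting and probability is
\begin{equation}\label{eq:link}
\Pr[B_p(G)\text{ is dominating}]=\sum_k d_k\,p^k(1-p)^{n-k}.
\end{equation}
We use this link to compare individual coefficients: given $k$, we choose $p$ so that the terms of \eqref{eq:link} are centered at $k$.

\subsection{Main Results}
An isolated vertex only multiplies $D(G;\lambda)$ by $\lambda$, so the relevant size of a forest is its number of non-isolated vertices.

\begin{thm}\label{thm:main}
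There is a constant $n_0$ such that $D(F;\lambda)$ is unimodal for every forest $F$ with at least $n_0$ non-isolated vertices.
\end{thm}

We do not compute $n_0$, and our proof does not decide the finitely many trees below this size.

Let $\avd(G)$ be the average size of a dominating set of $G$. Beaton and Brown~\cite{BB} asked whether the mode is always $\lfloor\avd(G)\rfloor$ or $\lceil\avd(G)\rceil$, and if not, how far it can be from $\avd(G)$. For forests we answer this up to a constant.

\begin{thm}\label{thm:mode}
There is a constant $C$ such that, for every forest $F$, every mode $k$ of $D(F;\lambda)$ satisfies $|k-\avd(F)|\le C$.
\end{thm}

Burcroff and O'Brien~\cite{BO} asked whether deleting a leaf from a tree always moves the mode by at most one. Zhang~\cite[Conjecture 4.1]{Z} records this as a conjecture and as a possible route to unimodality for trees. It fails with any constant in place of one.

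\begin{cor}\label{cor:leaf}
For infinitely many $n$ there is an $n$-vertex tree $T$ with a leaf $v$ such that $D(T;\lambda)$ and $D(T-v;\lambda)$ are unimodal and their modes differ by $\Theta(\log n)$.
\end{cor}

The closest earlier work concerns independent sets. Fang, Lu, Nevo, Yao and Zheng~\cite{FLNYZ} proved that large forests have unimodal independence polynomials, and Li, Vallier and Zhang~\cite{LVZ} extended this to all forests. We take three tools from~\cite{FLNYZ}: H\"older's inequality applied to a tree recursion (see also~\cite{SSSY}), summation over a centroid decomposition, and Fourier inversion as a route to log-concavity. The use of conditional independence in such Fourier estimates appears in~\cite{DT,JPSS}. It is also known that contraction of a recursion gives a zero-free region~\cite{PR}, and that zero-free regions give limit theorems~\cite{LPRS}.

Two further ingredients are needed for domination. The recursion now has two coordinates, and we find weights in which it is stable for $p$ near $1/2$. This stability is strong enough to bound the third cumulant by $O(n)$, which is what gives Theorem~\ref{thm:mode}. For other values of $p$ we have no normal approximation, and we compare consecutive coefficients by conditioning on a small separator.

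\subsection{Organization and Notation}
Section~\ref{sec:free} finds many independent vertices inside a random dominating set. Section~\ref{sec:away} compares consecutive coefficients far from $\avd(F)$, and Section~\ref{sec:rec} analyzes the tree recursion. The main results are proved in Section~\ref{sec:modes}, and Section~\ref{sec:remarks} lists some open problems.

Unless stated otherwise, $F$ is an $n$-vertex forest without isolated vertices. We use the parameter $\tau\in\mathbb R$, with $\lambda=e^\tau$ and $p=\lambda/(1+\lambda)$. Let $S_\tau$ be $B_p(F)$ conditioned to be dominating, let $X=|S_\tau|$, and put
\[
f(\tau)=f_F(\tau)=\log D(F;e^\tau).
\]
By \eqref{eq:link},
\begin{equation}\label{eq:law}
P_\tau(k):=\Pr[X=k]=d_k\,e^{k\tau-f(\tau)}.
\end{equation}
Thus $X$ has mean $f'(\tau)$ and variance $f''(\tau)$, and $f'(0)=\avd(F)$. Logarithms are natural unless a base is shown. Constants, and the meaning of ``$n$ sufficiently large'', may depend on fixed parameters such as $K$ and $\delta$, but never on $F$ or $\tau$.

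\section{Bounds Using Free Vertices}\label{sec:free}
Conditioning destroys the independence of $B_p(F)$. The goal of this section is to recover a linear amount of it from the leaves and the vertices of degree two. Supersets of dominating sets are dominating, which gives the following.

\begin{obs}\label{obs:up}
For every $W\sub V(F)$ we have $\Pr[W\sub S_\tau\mid S_\tau\sm W]\ge p^{|W|}$.
\end{obs}

\begin{lem}\label{lem:free}
For every $K>0$ there is $c>0$ with the following property. If $|\tau|\le K$, then there are nonnegative integer random variables $Y,M$ such that $\E e^{-M}\le e^{-cn}$ and, conditional on $(Y,M)$, the variable $X-Y$ is binomial with parameters $M$ and $p$.
\end{lem}
\begin{proof}
We first find pairwise disjoint \emph{blocks} $H_i\cup I_i$ with $\sum_i|I_i|\ge n/20$, each of one of two kinds:
\begin{itemize}
\item[(a)] $H_i$ is one vertex and $I_i$ is a nonempty set of leaves adjacent to it;
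\item[(b)] $I_i$ is one vertex of degree two and $H_i$ is its neighborhood.
\end{itemize}
Let $F$ have $\ell$ leaves. If $\ell\ge n/10$, group the leaves by their neighbor, using only one leaf from each $K_2$ component. Suppose instead that $\ell<n/10$. In a forest $\sum_{\deg v\ge3}(\deg v-2)\le\ell$, so $\sum_{\deg v\ge3}(\deg v+1)\le4\ell$. Hence at least $n-5\ell\ge n/2$ vertices have degree two and no neighbor of larger degree. Each has at most four other vertices within distance two, so we can greedily choose at least $n/10$ of them with disjoint closed neighborhoods.

Call block $i$ \emph{open} if $H_i\sub S_\tau$. Let $I$ be the union of the sets $I_i$ over the open blocks, and call its vertices \emph{free}. Set $M=|I|$ and $Y=|S_\tau\sm I|$. The set $H_i$ dominates every vertex that $I_i$ does. Therefore changing $S_\tau$ inside $I$ keeps it dominating, and it does not change $I$. Conditional on $I$ and $S_\tau\sm I$, the free vertices thus lie in $S_\tau$ independently with probability $p$. This proves the binomial assertion.

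Let $r=\max\{p,1-p^2\}$, so that $1/e<r<1$. Fix $i$, put $m=|I_i|$, and condition on $S_\tau$ outside block $i$. We claim that the block fails to be open with probability at most $r^m$. For kind (b) this is Observation~\ref{obs:up}. For kind (a), all open configurations of the block give dominating sets, and their total weight under $B_p(F)$ is $p$. The only other candidate contains all of $I_i$ and has weight $(1-p)p^m$. The failure probability is therefore at most $(1-p)p^{m-1}\le r^m$.

Let $M_i\in\{0,m\}$ be the contribution of block $i$ to $M$. The conditional expectation of $e^{-M_i}$ is at most
\[
r^m+(1-r^m)e^{-m}\le r^m(2-r^m)\le\bigl(r(2-r)\bigr)^m,
\]
where we used $2-r^m\le1+m(1-r)\le(2-r)^m$. The other $M_j$ are determined by $S_\tau$ outside block $i$. Removing one block at a time gives $\E e^{-M}\le(r(2-r))^{n/20}$, and $r(2-r)$ is bounded away from $1$ for $|\tau|\le K$.
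\end{proof}

\begin{cor}\label{cor:fourier}
For every $K>0$ there is $c>0$ such that, for $|\tau|\le K$ and $|\xi|\le\pi$,
\[
f''(\tau)\ge cn\qquad\text{and}\qquad|\E e^{i\xi X}|\le e^{-cn\xi^2}.
\]
\end{cor}
\begin{proof}
Let $c_0$ be the constant of Lemma~\ref{lem:free}. Jensen's inequality gives $\E M\ge c_0n$, and $\E e^{-sM}\le e^{-sc_0n}$ for $0\le s\le1$. The variance of $X$ is at least $p(1-p)\E M$, which proves the first bound. For the second, put $s=2p(1-p)\xi^2/\pi^2$. Then
\[
|1-p+pe^{i\xi}|^2=1-4p(1-p)\sin^2(\xi/2)\le e^{-2s},
\]
so $|\E e^{i\xi X}|\le\E e^{-sM}\le e^{-sc_0n}$.
\end{proof}

The free vertices also force $P_\tau$ to vary slowly wherever it is not exponentially small.

\begin{lem}\label{lem:slow}
For all $K,\delta>0$ there is $\eta>0$ such that the following holds for $n$ sufficiently large. If $|\tau|\le K$ and $P_\tau(k)\ge e^{-\eta n}$, then $P_\tau(k\pm1)\ge e^{-\delta}P_\tau(k)$.
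\end{lem}
\begin{proof}
Take $c,Y,M$ from Lemma~\ref{lem:free}. Call a value $(y,m)$ of $(Y,M)$ \emph{typical} if $m\ge cn/2$ and $j=k-y$ satisfies $|j-pm|\le\beta m$. Given such a value, the conditional probabilities of $X=k+1$ and $X=k-1$, divided by that of $X=k$, are
\[
\frac{(m-j)p}{(j+1)(1-p)}\qquad\text{and}\qquad\frac{j(1-p)}{(m-j+1)p}.
\]
Fix $\beta=\beta(K,\delta)>0$ so small that both are at least $e^{-\delta/2}$ for large $n$. By the inequalities of Markov and Hoeffding, the probability that $X=k$ while $(Y,M)$ is not typical is at most $e^{-cn/2}+2e^{-\beta^2cn}$. Hence
\[
P_\tau(k\pm1)\ge e^{-\delta/2}\bigl(P_\tau(k)-e^{-cn/2}-2e^{-\beta^2cn}\bigr),
\]
and any positive $\eta<\min\{c/2,\beta^2c\}$ works.
\end{proof}

\section{Bounds Away from the Average}\label{sec:away}
We now compare consecutive coefficients when $k$ is far from $\avd(F)$. The sizes that correspond to $p$ near $0$ or $1$ are handled by counting, and the others by Lemma~\ref{lem:slow}.

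\subsection{Extreme $p$}
Monotone segments as in part (a) below were found for trees by Beaton and Schoonhoven~\cite{BS}, and part (b) is essentially due to Beaton and Brown~\cite{BB}. We include short proofs of the forms we need.

\begin{lem}\label{lem:ends}
\textup{(a)} If $\gamma\le k\le\gamma+n/8$, then $d_{k-1}<d_k$.

\noindent\textup{(b)} If $(3n+1)/4<k\le n$, then $d_{k-1}>d_k$.
\end{lem}
\begin{proof}
Call a vertex $v$ of a dominating set $S$ \emph{removable} if $S-v$ is dominating, and let $\rem(S)$ count these vertices. Summing over the dominating sets of size $k$, we have
\begin{equation}\label{eq:double}
(n-k+1)d_{k-1}=\sum_S\rem(S).
\end{equation}

(a) Fix $S$, root each component of $F$, and order the vertices by depth. If all vertices of $N[z]\cap S$ are removable, then there are at least two of them. For each such $z$, join two of them in an auxiliary graph on the removable vertices. If $y$ is the later vertex of this pair, then $z$ is either $y$ or the parent of $y$. So each vertex has at most two earlier neighbors, and the auxiliary graph is $3$-colorable. Deleting a color class from $S$ leaves a dominating set, which shows that $\rem(S)\le3(k-\gamma)\le3n/8$.

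Each side of a bipartition of $F$ is dominating, so $\gamma\le n/2$ and $n-k+1>3n/8$. Now apply \eqref{eq:double}.

(b) If $v\in S$ is not removable, then $N[z]\cap S=\{v\}$ for some $z$. For each $S$, at most $n-k$ vertices $v$ have such a $z$ outside $S$. For any other non-removable $v$, the set $S-v$ dominates every vertex except $v$. Fix a neighbor $v'$ of each vertex $v$. Then $(S,v)\mapsto(S-v+v',v)$ maps these remaining pairs injectively to pairs consisting of a dominating $k$-set and a vertex outside it. Thus $\sum_S\rem(S)\ge(k-2(n-k))d_k$, which exceeds $(n-k+1)d_k$ when $4k>3n+1$.
\end{proof}

\subsection{Moderate $p$}
To apply Lemma~\ref{lem:slow} at $k$, we need a parameter for which the size $k$ is not exponentially unlikely. We find one by cutting $F$ into small pieces.

\begin{prop}\label{prop:ratio}
Let $K,\delta>0$ and let $n$ be sufficiently large. If $|\tau|\le K$ and $k=f'(\tau)$ is an integer, then
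\[
d_{k+1}\ge e^{-\tau-\delta}d_k\qquad\text{and}\qquad d_{k-1}\ge e^{\tau-\delta}d_k.
\]
\end{prop}
\begin{proof}
Root each component of $F$. Repeatedly choose a deepest vertex whose remaining subtree has more than $\sqrt n$ vertices, put it in a set $W$, and discard that subtree. At the end $|W|\le\sqrt n$, and each component of $F-W$ has at most $\sqrt n$ vertices.

Let $g(s)=\log\sum_Se^{s|S|}$, where $S$ runs over the dominating sets containing $W$. Since $e^{g(s)-f(s)}=\Pr[W\sub S_s]$, Observation~\ref{obs:up} gives
\[
0\le f(s)-g(s)\le C\sqrt n\qquad\text{for }|s|\le K+1,
\]
where $C=C(K)$. Put $h=\min\{\delta/2,1\}$. By convexity of $g$ and Corollary~\ref{cor:fourier},
\[
g'(\tau+h)\ge\frac{f(\tau+h)-f(\tau)-C\sqrt n}{h}\ge k+\frac{cnh}{2}-\frac{C\sqrt n}{h}>k.
\]
In the same way $g'(\tau-h)<k$. So $g'(s)=k$ for some $s$ with $|s-\tau|\le h$.

Condition on $W\sub S_s$. Every closed neighborhood either meets $W$ or lies in one component of $F-W$, so the intersections of $S_s$ with these components are independent. Hence $|S_s|$ has conditional mean $g'(s)=k$ and conditional variance at most $n^{3/2}/4$. By Chebyshev's inequality, some integer $k'$ with $|k'-k|\le n^{3/4}$ satisfies
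\[
P_s(k')\ge e^{-C\sqrt n}/(2n).
\]
Move from $k'$ to $k$ one step at a time, applying Lemma~\ref{lem:slow} with parameters $K+1$ and $h$. Every probability along the way is at least $e^{-O(n^{3/4})}$, so the hypothesis of that lemma continues to hold. A final application at $k$ gives $P_s(k\pm1)\ge e^{-h}P_s(k)$. By \eqref{eq:law}, this means $d_{k\pm1}\ge e^{\mp s-h}d_k\ge e^{\mp\tau-\delta}d_k$.
\end{proof}

\section{Bounds from the Tree Recursion}\label{sec:rec}
Proposition~\ref{prop:ratio} does not determine the sign of $d_{k+1}-d_k$ when $\tau$ is near $0$. For that range we prove the following estimate.

\begin{prop}\label{prop:analytic}
There are absolute constants $\tau_0\in(0,1)$ and $c_1,C_1>0$ such that, for $|\tau|\le\tau_0$, the function $f$ extends holomorphically to the disc $|\zeta-\tau|<c_1n^{-1/3}$ and satisfies $|f''|,|f'''|\le C_1n$ there.
\end{prop}

\subsection{The Recursion}
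In a rooted tree, let $T_v$ be the subtree formed by $v$ and its descendants, and put $D_v=D(T_v;\lambda)$. Let $A_v$ be the generating polynomial of the dominating sets of $T_v$ that omit $v$. Let $U_v$ be that of the subsets of $V(T_v)$ that leave exactly $v$ undominated in $T_v$. With $i$ running over the children of $v$,
\[
D_v-A_v=\lambda\prod_i(D_i+U_i),\qquad A_v+U_v=\prod_iD_i,\qquad U_v=\prod_iA_i.
\]
Define $x_v=\log(1+U_v/D_v)$ and $w_v=A_v/D_v$, viewed as functions of $\tau$. At the vertex $v$, put
\[
L=\sum_ix_i,\qquad \ell=\tau+L,\qquad R=e^\ell,\qquad Q=\prod_iw_i,\qquad t=R+1-Q.
\]
The recursion then reads
\begin{equation}\label{eq:rec}
D_v=t\prod_iD_i,\qquad x_v=\Phi(\ell,Q):=\log\Bigl(1+\frac Qt\Bigr),\qquad w_v=\Psi(\ell,Q):=\frac{1-Q}{t}.
\end{equation}
With the principal logarithm, $\Phi$ and $\Psi$ are holomorphic on the set $\mathcal U$ of complex pairs $(\ell,Q)$ for which $|Q|<|t|$.

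For real $\tau$ we have $R\ge\lambda$ and $0\le Q\le1$. Since $t^2\ge4R(1-Q)$, it follows that
\begin{equation}\label{eq:real}
0\le x_v\le\log(1+e^{-\tau}),\qquad 0\le w_ve^{x_v}=\frac{(1-Q)(R+1)}{t^2}\le\frac{1+e^{-\tau}}4.
\end{equation}

We will measure a change in $x_v$ against $x_v^\theta$, and a change in $w_v$ against $(w_v(1-w_v))^\theta$, where $\theta$ is slightly larger than $2/3$. The next two lemmas show that one step of the recursion respects these weights.

\begin{lem}\label{lem:step}
There is $\delta\in(0,1/100)$ with the following property. Suppose that
\[
|\tau|\le\delta,\quad \tfrac23\le\theta\le\tfrac23+\delta,\quad 0\le\eps\le\delta,\quad L\ge0,\quad 0\le Qe^L\le\tfrac12+\delta,
\]
and put $\ell=\tau+L$, $x=\Phi(\ell,Q)$ and $w=\Psi(\ell,Q)$. If $\alpha,\beta\in\mathbb C$ satisfy
\[
|\alpha|\le(L^\theta+\delta)\eps,\qquad|\beta|\le(1+\delta)(Q(1-Q))^\theta\eps,
\]
then $(\ell+\alpha,Q+\beta)\in\mathcal U$ and
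\[
|\Phi(\ell+\alpha,Q+\beta)-x|\le x^\theta\eps,\qquad|\Psi(\ell+\alpha,Q+\beta)-w|\le(w(1-w))^\theta\eps.
\]
\end{lem}
\begin{proof}
The partial derivatives are
\[
\Phi_\ell=-\frac{QR}{t(R+1)},\qquad\Phi_Q=\frac1t,\qquad\Psi_\ell=-\frac{R(1-Q)}{t^2},\qquad\Psi_Q=-\frac R{t^2}.
\]
Let tildes denote values at a point of the segment from $(\ell,Q)$ to $(\ell+\alpha,Q+\beta)$. We have $|\tilde Q|\le Q^\theta(Q^{1-\theta}+2\delta)$. Also $Q\le(t+Q/2)x$, because $\log(1+u)\ge u/(1+u/2)$ for $u\ge0$. Therefore
\[
|\tilde\Phi_\ell\,\alpha+\tilde\Phi_Q\,\beta|\le E_1x^\theta\eps,\qquad|\tilde\Psi_\ell\,\alpha+\tilde\Psi_Q\,\beta|\le E_2(w(1-w))^\theta\eps,
\]
where
\begin{align*}
E_1&=\frac{(t+Q/2)^\theta}{|\tilde t|}\left[(Q^{1-\theta}+2\delta)(L^\theta+\delta)\frac{|\tilde R|}{|\tilde R+1|}+(1+\delta)(1-Q)^\theta\right],\\
E_2&=\frac{|\tilde R|}{|\tilde t|^2(w(1-w))^\theta}\Bigl[|1-\tilde Q|(L^\theta+\delta)+(1+\delta)(Q(1-Q))^\theta\Bigr].
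\end{align*}
By integration along the segment, it suffices to show that the segment lies in $\mathcal U$ and that $E_1,E_2\le1$ on it.

First let $L$ be large, with any $\delta<1/100$. Then $|\alpha|\le(L+2)/100$, so $|\tilde R|\ge e^{0.99L-1}$, while $|\tilde Q|\le1$. Hence $|\tilde t|$ and $|\tilde R+1|$ are at least $|\tilde R|/2$, and the segment lies in $\mathcal U$. Moreover $t=\Theta(e^L)$ and $w(1-w)=R(1-Q)/t^2=\Theta(e^{-L})$. This gives $E_1,E_2=O(Le^{-0.3L})$, which settles all $L\ge L_0$ for an absolute constant $L_0$.

For $L\le L_0$ we use compactness. As $\delta\to0$, the parameters approach the compact set on which
\[
\tau=\alpha=\beta=0,\qquad\theta=\tfrac23,\qquad0\le L\le L_0,\qquad R=e^L,\qquad0\le QR\le\tfrac12.
\]
On this set $Q\le1/2$ and $t\ge R+1/2\ge3/2$. So for small $\delta$ the segment lies in $\mathcal U$, and $E_1,E_2$ are continuous in all parameters. It remains to prove that $E_1,E_2<1$ on this set when $\delta=0$. There they equal
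\begin{align*}
E_1&=\Bigl(1+\frac Q{2t}\Bigr)^{2/3}t^{-1/3}\Bigl[Q^{1/3}L^{2/3}\frac R{R+1}+(1-Q)^{2/3}\Bigr],\\
E_2&=\Bigl(\frac R{t^2}\Bigr)^{1/3}\Bigl[(1-Q)^{1/3}L^{2/3}+Q^{2/3}\Bigr].
\end{align*}
We use the bound $\sqrt R\,L\le R-1$, which is $L\le2\sinh(L/2)$, and H\"older's inequality in the form
\begin{equation}\label{eq:holder}
a_1^{1/3}b_1^{2/3}+a_2^{1/3}b_2^{2/3}\le(a_1+a_2)^{1/3}(b_1+b_2)^{2/3}.
\end{equation}
Taking $(a_1,a_2)=(1-Q,Q)$ and $(b_1,b_2)=(L,\sqrt Q)$ gives
\[
E_2^{3/2}\le\frac{\sqrt R\,L+\sqrt{QR}}t\le\frac{R-1+1/\sqrt2}{R+1/2}<1.
\]
The cube of the first summand in the bracket of $E_1$ is
\[
(QR)(RL^2)\frac R{(R+1)^3}\le\frac{R-1}2\cdot\frac{R^2}{(R+1)^3}\le\frac2{27}(R-1).
\]
Apply \eqref{eq:holder} with $(a_1,a_2)=(R-1,2-Q)$ and $(b_1,b_2)=\bigl(\sqrt{2/27},(1-Q)/\sqrt{2-Q}\bigr)$. Here $a_1+a_2=t$ and $b_2\le\sqrt{(1-Q)/2}\le1/\sqrt2-Q/3$. As $\sqrt{2/27}+1/\sqrt2<0.98$, we obtain
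\[
E_1^{3/2}\le(1+Q/3)(0.98-Q/3)\le0.98.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:product}
For every $\delta\in(0,1/100)$ there are $\theta\in(\frac23,\frac23+\delta]$ and $\eta\in(0,\delta]$ with the following property. Let $m\ge1$, let $w_1,\dots,w_m\in[0,0.6]$, and put $Q=\prod_iw_i$. Suppose that $\tilde w_i\in\mathbb C$ and $\eps_i\ge0$ satisfy
\[
|\tilde w_i-w_i|\le(w_i(1-w_i))^\theta\eps_i,\qquad\Bigl(\sum_i\eps_i^{1/(1-\theta)}\Bigr)^{1-\theta}\le\eps\le\eta.
\]
Then $|\prod_i\tilde w_i-Q|\le(1+\delta)(Q(1-Q))^\theta\eps$.
\end{lem}
\begin{proof}
Put $y_j=(w_j^{1-\theta}+\eta)^{1/\theta}$, so that both $w_j$ and $|\tilde w_j|$ are at most $(w_jy_j)^\theta$. Changing one factor at a time and applying H\"older's inequality gives
\[
\Bigl|\prod_i\tilde w_i-Q\Bigr|\le Q^\theta\sum_i\eps_i\Bigl((1-w_i)\prod_{j\ne i}y_j\Bigr)^\theta\le Q^\theta\Sigma^\theta\eps,\qquad\Sigma:=\sum_i(1-w_i)\prod_{j\ne i}y_j.
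\]
It suffices to arrange that $\Sigma\le(1+\delta)(1-Q)$. Note that $1-Q\ge0.4$.

As $(\theta,\eta)\to(2/3,0)$, we have $y_j\to\sqrt{w_j}$ uniformly. We may therefore assume $y_j\le0.8$, and then $\Sigma\le m(0.8)^{m-1}\le0.4$ for all $m\ge20$. For the finitely many smaller $m$, uniform convergence reduces the claim to
\[
\sum_i(1-w_i)\prod_{j\ne i}\sqrt{w_j}\le1-\prod_iw_i.
\]
This is an equality for one factor. Suppose it holds for factors with product $a^2$, and append a factor $b^2$, where $a,b\in[0,1]$. The new left side is at most
\[
b(1-a^2)+a(1-b^2)=(a+b)(1-ab)\le(1+ab)(1-ab)=1-a^2b^2,
\]
so the inequality follows by induction.
\end{proof}

\subsection{A Zero-Free Disc}
For the rest of this section, fix $\delta$ from Lemma~\ref{lem:step}, and then $\theta$ and $\eta$ from Lemma~\ref{lem:product}.

\begin{lem}\label{lem:disc}
Let $|\tau|\le\delta$, and suppose that $T_v$ has $m$ vertices. On the disc $|z|<\delta\eta m^{\theta-1}$ we have $D(T_v;e^{\tau+z})\ne0$, and $x_v(\tau+z)$ and $w_v(\tau+z)$ extend holomorphically in $z$. With $\eps=|z|m^{1-\theta}/\delta$, they satisfy
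\[
|x_v(\tau+z)-x_v(\tau)|\le x_v(\tau)^\theta\eps,\qquad|w_v(\tau+z)-w_v(\tau)|\le\bigl(w_v(\tau)(1-w_v(\tau))\bigr)^\theta\eps.
\]
In particular, $|x_v|\le2$ and $|w_v|\le0.6$ on this disc.
\end{lem}
\begin{proof}
We use induction on $m$. If $m=1$, then $D_v=\lambda$, $w_v=0$ and $x_v(\tau)=\log(1+e^{-\tau})\ge1/2$. The derivative of $x_v$ has modulus at most $1$ on the disc, so $x_v$ changes by at most $|z|=\delta\eps\le x_v(\tau)^\theta\eps$.

Now let $m>1$, and let the subtrees at the children of $v$ have sizes $m_i$. Their discs contain the disc for $v$. The numbers $\eps_i=|z|m_i^{1-\theta}/\delta$ satisfy
\[
\Bigl(\sum_i\eps_i^{1/(1-\theta)}\Bigr)^{1-\theta}\le\eps\le\eta.
\]
At the real point $\tau$, \eqref{eq:real} gives $w_i\le w_ie^{x_i}\le1/2+\delta$, and hence $Qe^L\le1/2+\delta$. Let $\alpha$ and $\beta$ be the changes in $\ell$ and $Q$ when $\tau$ is replaced by $\tau+z$. By induction and H\"older's inequality,
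\[
|\alpha|\le|z|+\sum_ix_i(\tau)^\theta\eps_i\le(\delta+L^\theta)\eps.
\]
Lemma~\ref{lem:product} gives $|\beta|\le(1+\delta)(Q(1-Q))^\theta\eps$, so Lemma~\ref{lem:step} applies. Since $t\ne0$ on $\mathcal U$, the recursion \eqref{eq:rec} completes the induction. The last assertion follows from \eqref{eq:real} and $\eps<1/100$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Take $\tau_0=\delta$ and $c_1=\delta\eta/2$. Let $T$ be a tree with root $v$, and let $T_i$ be the subtrees at the children of $v$. Since $t=R/(1-w_v)$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:split}
f_T(\zeta)=\sum_if_{T_i}(\zeta)+\zeta+\sum_ix_i(\zeta)-\log(1-w_v(\zeta))
\end{equation}
for real $\zeta$. The function $f_T$ does not depend on the root. We choose $v$ to be a centroid, so that $|T_i|\le|T|/2$ for every $i$.

Apply \eqref{eq:split} to each component of $F$, then to each $T_i$ rooted at its own centroid, and so on. Let $\mathcal P$ be the family of all trees that arise. This writes $f_F$ as a linear function plus at most two terms for each $T\in\mathcal P$. Each such term has the form $x_u$ or $-\log(1-w_u)$, computed in $T$ rooted at some vertex $u$.

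By Lemma~\ref{lem:disc}, these terms are holomorphic and bounded by $2$ on the disc of radius $\delta\eta|T|^{\theta-1}$ about $\tau$. This radius is at least $2c_1n^{-1/3}$. Put $\rho=3(1-\theta)$, and note that $\rho<1$. By Cauchy's estimate, the second and third derivatives of the terms are $O(|T|^\rho)$ for $|\zeta-\tau|<c_1n^{-1/3}$.

The members of $\mathcal P$ containing a given vertex form a chain whose sizes at least double at each step. Therefore
\[
\sum_{T\in\mathcal P}|T|^\rho=\sum_{u\in V(F)}\ \sum_{T\in\mathcal P,\,T\ni u}|T|^{\rho-1}\le n\sum_{j\ge0}2^{j(\rho-1)}=O(n).\qedhere
\]
\end{proof}

\section{Modes of Forests}\label{sec:modes}
We first turn Proposition~\ref{prop:analytic} into estimates for the central coefficients, and then combine the three ranges of $p$.

\subsection{Central $p$}

\begin{prop}\label{prop:center}
Let $n$ be sufficiently large. If $|\tau|\le\tau_0$ and $k=f'(\tau)$ is an integer, then
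\[
d_k^2>d_{k-1}d_{k+1}\qquad\text{and}\qquad\frac{d_{k\pm1}}{d_k}=e^{\mp\tau}\bigl(1+O(1/n)\bigr).
\]
\end{prop}
\begin{proof}
Let $\sigma^2=f''(\tau)$, which is $\Theta(n)$ by Corollary~\ref{cor:fourier} and Proposition~\ref{prop:analytic}. Put $\varphi(\xi)=\E e^{i\xi(X-k)}$. We claim that, for some absolute $c>0$,
\begin{equation}\label{eq:gauss}
\varphi(\xi)=e^{-\sigma^2\xi^2/2}+O\bigl(n|\xi|^3e^{-cn\xi^2}\bigr)\qquad\text{for }|\xi|\le\pi.
\end{equation}
If $|\xi|<c_1n^{-1/3}$, then Taylor's theorem and Proposition~\ref{prop:analytic} give
\[
\varphi(\xi)=\exp\bigl(f(\tau+i\xi)-f(\tau)-i\xi f'(\tau)\bigr)=\exp\bigl(-\sigma^2\xi^2/2+O(n|\xi|^3)\bigr).
\]
This implies \eqref{eq:gauss} because $n|\xi|^3=O(1)$. For the remaining $\xi$ we have $n|\xi|^3\ge c_1^3$, and \eqref{eq:gauss} follows from Corollary~\ref{cor:fourier}.

We insert \eqref{eq:gauss} into the inversion formula $P_\tau(k+j)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\xi)e^{-ij\xi}\,d\xi$. For fixed $r\ge0$ we have $\int_{\mathbb R}|\xi|^re^{-cn\xi^2}d\xi=O(n^{-(r+1)/2})$, and so
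\begin{align*}
P_\tau(k)&=\frac1{\sqrt{2\pi}\,\sigma}+O(n^{-1}),\\
P_\tau(k\pm1)-P_\tau(k)&=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\xi)(e^{\mp i\xi}-1)\,d\xi=O(n^{-3/2}),\\
2P_\tau(k)-P_\tau(k-1)-P_\tau(k+1)&=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\xi)(2-2\cos\xi)\,d\xi=\frac1{\sqrt{2\pi}\,\sigma^3}+O(n^{-2}).
\end{align*}
In the second line we used that $e^{-\sigma^2\xi^2/2}\sin\xi$ is odd and so integrates to zero.

The first two lines give $P_\tau(k\pm1)/P_\tau(k)=1+O(1/n)$. The third is positive for large $n$, so $P_\tau(k)^2>P_\tau(k-1)P_\tau(k+1)$ by the inequality of arithmetic and geometric means. Both assertions now follow from \eqref{eq:law}.
\end{proof}

All three ranges are now covered, and we return to the statements from the introduction.

\begin{thmA}
There is a constant $n_0$ such that $D(F;\lambda)$ is unimodal for every forest $F$ with at least $n_0$ non-isolated vertices.
\end{thmA}
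\begin{proof}
We may delete the isolated vertices and assume that $n$ is large. We have $f(0)\le n\log2$, $f(-8)\ge-8\gamma$ and $f(8)\ge8n$. By convexity,
\[
f'(-8)\le\frac{f(0)-f(-8)}8\le\gamma+\frac n{10},\qquad f'(8)\ge\frac{f(8)-f(0)}8\ge\frac{9n}{10}.
\]
Put $k_-=f'(-\tau_0)$ and $k_+=f'(\tau_0)$. We claim that
\begin{equation}\label{eq:mono}
d_k<d_{k+1}\ \text{ for }\gamma\le k\le k_-,\qquad d_{k-1}>d_k\ \text{ for }k_+\le k\le n.
\end{equation}
If $k<f'(-8)$ or $k>f'(8)$, this follows from Lemma~\ref{lem:ends}. Otherwise $k=f'(\tau)$ for some $\tau$ with $\tau_0\le|\tau|\le8$, and it follows from Proposition~\ref{prop:ratio} with $K=8$ and $\delta=\tau_0/2$.

Let $r_k=d_{k+1}/d_k$ for $\gamma\le k<n$. By \eqref{eq:mono}, $r_k>1$ for $k\le\lfloor k_-\rfloor$ and $r_k<1$ for $k\ge\lceil k_+\rceil-1$. By Proposition~\ref{prop:center}, $r_k<r_{k-1}$ whenever $k_-<k<k_+$, so $r_k$ decreases between these two indices. Thus once $r_k\le1$, all later ratios are less than $1$, and the sequence is unimodal.
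\end{proof}

\begin{thmB}
There is a constant $C$ such that, for every forest $F$, every mode $k$ of $D(F;\lambda)$ satisfies $|k-\avd(F)|\le C$.
\end{thmB}
\begin{proof}
An isolated vertex adds one to both $k$ and $\avd(F)$, so we may assume there are none. Since $|k-\avd(F)|\le n$, we may also assume that $n$ is large. By \eqref{eq:mono}, $k=f'(\tau)$ for some $|\tau|<\tau_0$. As $d_{k\pm1}\le d_k$, Proposition~\ref{prop:center} forces $|\tau|=O(1/n)$. Proposition~\ref{prop:analytic} then gives
\[
|k-\avd(F)|=|f'(\tau)-f'(0)|\le C_1n|\tau|=O(1).\qedhere
\]
\end{proof}

\subsection{Deleting a Leaf}
Theorem~\ref{thm:mode} reduces the question of Burcroff and O'Brien to a computation of averages. Let $v$ be a leaf of a tree $T$ with neighbor $u$, and compute $R,Q,x_u,w_u$ in $T-v$ rooted at $u$. Restoring $v$ multiplies $\prod_iD_i$ by $\lambda$, multiplies $R$ by $1+1/\lambda$, and replaces $Q$ by $0$. By \eqref{eq:rec},
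\begin{equation}\label{eq:leaf}
\frac{D(T;\lambda)}{D(T-v;\lambda)}=\frac{(1+\lambda)R+\lambda}{R+1-Q}=1-w_u+\lambda e^{x_u}.
\end{equation}

\begin{corC}
For infinitely many $n$ there is an $n$-vertex tree $T$ with a leaf $v$ such that $D(T;\lambda)$ and $D(T-v;\lambda)$ are unimodal and their modes differ by $\Theta(\log n)$.
\end{corC}
\begin{proof}
Let $N$ be large and put $J=2^{N+1}$. In $T-v$, the root $u$ has $J$ children. Each of them has a single child, which in turn has $N$ leaves as children. We obtain $T$ by attaching the leaf $v$ to $u$. Then $n=J(N+2)+2$, so $N=\Theta(\log n)$.

By \eqref{eq:rec}, a grandchild of $u$ has $x=0$ and $w=y$, where $y=(1+\lambda(1+1/\lambda)^N)^{-1}$. Two more applications give, at $u$,
\[
L=-J\log\Bigl(1-\frac y{1+\lambda}\Bigr),\qquad R=\lambda e^L,\qquad Q=\Bigl(\frac{1-y}{1+\lambda-y}\Bigr)^J.
\]
We differentiate in $\tau$, evaluate at $\tau=0$, and let $N\to\infty$. Here $y=1/(1+2^N)$ and $y'/y=N/2+O(1)$. Hence $L=1+o(1)$ and $L'=(1/2+o(1))N$, so $R=e+o(1)$ and $R'=(e/2+o(1))N$. Both $Q$ and $Q'$ are $O(J2^{-J})=o(1)$. The logarithmic derivative of \eqref{eq:leaf} is therefore
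\[
\avd(T)-\avd(T-v)=\frac{2R'+R+1}{2R+1}-\frac{R'-Q'}{R+1-Q}=\Bigl(\frac e{2(e+1)(2e+1)}+o(1)\Bigr)N.
\]
Theorems~\ref{thm:main} and~\ref{thm:mode} finish the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
The first remaining question is whether the size condition in Theorem~\ref{thm:main} can be removed, as was done for independent sets in~\cite{LVZ}. Our constants come partly from compactness, and we do not expect them to bring the remaining trees within reach of enumeration.

\begin{prob}
Is $D(F;\lambda)$ unimodal for every forest $F$? Does it always have a mode at $\lfloor\avd(F)\rfloor$ or $\lceil\avd(F)\rceil$?
\end{prob}

There is also a gap in our bounds for leaf deletion. At $\tau=0$ the right side of \eqref{eq:leaf} is at least $1$, and by Lemma~\ref{lem:disc} its derivative is $O(n^{1/3})$. By Theorem~\ref{thm:mode}, deleting a leaf thus moves a mode by $O(n^{1/3})$, while Corollary~\ref{cor:leaf} attains order $\log n$.

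\begin{prob}
How far can the deletion of one leaf move the mode of an $n$-vertex tree?
\end{prob}

Finally, one can return to the process studied in~\cite{CGHLS}. Newton and Brimkov~\cite{NB} showed that zero forcing polynomials need not be unimodal, and asked whether they are unimodal for trees. To apply the present method there, one would need analogs of Lemmas~\ref{lem:ends} and~\ref{lem:step}. One would also need a measure of size other than $n$, since the zero forcing sets of a large star have only three possible sizes.

\end{document}
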